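# A linear-algebra proof of the critical magnetic number theorem for the MHD Rayleigh–Taylor instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wang determined which field strengths and frequencies admit growing modes for two viscous, perfectly conducting fluid layers in a slab. We give a short proof of this theorem. One integration by parts shows that a $4\times4$ matrix is invertible. The Cauchy–Schwarz inequality then turns the eigenvalue problem into a monotone scalar equation. No compactness argument, regularity theory or spectral theory is used. The proof also gives uniqueness of the growing mode, explicit equations for the critical frequencies, and the optimal viscosity-independent bound on the growth rate in a vertical field.

## 1. The problem and the results

### 1.1 Growing modes

Two fluids fill the layers $0<y<1$ and $-1<y<0$ of the slab $\Omega=\mathbb R^{d-1}\times(-1,1)$, where $d=2$ or $3$. The density $\rho$ and viscosity $\mu$ take positive constant values $\rho_+,\mu_+$ in the upper layer and $\rho_-,\mu_-$ in the lower layer. With $g>0$ the gravitational acceleration, we assume
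$$G:=g(\rho_+-\rho_-)>0 .$$
The equilibrium magnetic field is either vertical, $\bar B=Be_d$, or horizontal, $\bar B=Be_1$, with $B\ne0$. We write $[f]=f(0+)-f(0-)$. Integrals without limits are over $(-1,1)$.

Fix a frequency $\xi\in\mathbb R^{d-1}$ and put $k=|\xi|$. Let
$$(p,q)=(B^2,0)\ \text{ for a vertical field},\qquad (p,q)=(0,B^2\xi_1^2)\ \text{ for a horizontal field}.$$
With $m=\lambda^2\rho+q$, define in each layer
$$
\begin{aligned}
L\psi&=\lambda\mu(\psi''''-2k^2\psi''+k^4\psi)+p(\psi''''-k^2\psi'')+m(k^2\psi-\psi''),\\
S\psi&=\lambda\mu(\psi''+k^2\psi)+p\psi'',\\
N\psi&=\lambda\mu(\psi'''-3k^2\psi')+p(\psi'''-k^2\psi')-m\psi'.
\end{aligned}
$$
A *growing mode* is a pair $\lambda>0$, $\psi\not\equiv0$ such that
$$L\psi=0\ \text{ in each layer},\qquad \psi(\pm1)=\psi'(\pm1)=0, \tag{1}$$
$$[\psi]=[\psi']=[S\psi]=0,\qquad [N\psi]=Gk^2\psi(0). \tag{2}$$
These are problems (1.48)–(1.52) and (1.56)–(1.60) of [W1]. Our $N\psi$ includes the extra term $-(pk^2+q)\psi'$, which has no jump. The coefficients are real, so we work with real functions.

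Let $H=H_0^2(-1,1)$ and $D(\phi)=G\phi(0)^2-B^2\int\phi'^2$. Wang's critical magnetic number is given by
$$B_c^2=\sup_{0\neq\phi\in H_0^1}\frac{G\phi(0)^2}{\int\phi'^2}.$$
For $|B|<B_c$, his critical frequencies are given by
$$k_v^2=\inf_{\phi\in H,\ D(\phi)>0}\frac{B^2\int\phi''^2}{D(\phi)},\qquad k_h^2=\sup_{0\ne\phi\in H_0^1}\frac{D(\phi)}{B^2\int\phi^2}.$$

The main theorem is the following [W1, Theorems 2.1 and 2.2], with uniqueness added.

**Theorem 1.** *Let the field be vertical ($d=2,3$) or horizontal ($d=2$).*

1. *If $|B|\ge B_c$, there is no growing mode at any frequency.*
2. *If $|B|<B_c$ and the field is vertical, a growing mode exists if and only if $k>k_v$.*
3. *If $|B|<B_c$ and the field is horizontal, a growing mode exists if and only if $0<k<k_h$.*

*A growing mode is smooth on each closed layer and has $\psi(0)\ne0$. With the normalization $\psi(0)=1$, the pair $(\lambda,\psi)$ is unique and is even in $\xi$.*

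The restrictions $D(\phi)>0$ in the definition of $k_v$ and $k>0$ in part 3 are necessary. They are implicit in the statements of [W1] and explicit in its proofs.

### 1.2 Previous proofs

Wang's proof uses the modified variational method of Guo and Tice [GT]. It replaces $\lambda\mu$ by $s\mu$ and solves a constrained minimization problem for each $s>0$ by weak compactness. It then proves regularity of the minimizer and recovers the jump conditions. Finally it studies the minimum as a function of $s$ and solves $s=\lambda(s)$. Continuity in $s$ and in $\xi$ is obtained by arguments from [GT], and the limits at the critical frequencies need another compactness argument.

Jiang, Jiang and Wang [JJW] showed that $B_c^2=G/2$. Wang [W2] treated general depths and field directions in three dimensions, as well as the nonlinear problem. Both papers construct growing modes by the same method, which is the simplest previous route to Theorem 1 that I know.

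Without a magnetic field, other reductions have been used:

- Prüss and Simonett [PS] analyse an explicit scalar boundary symbol for two half-spaces.
- Wilke [Wi] uses the Neumann-to-Dirichlet operator of the two-phase Stokes problem in a cylinder.
- Lafitte and Nguyễn [LN] treat smooth densities using a coercive form, regularity theory and the spectral theory of compact operators.

I borrow their common idea, a form of the Birman–Schwinger principle: invert the stabilizing part of the problem and treat gravity as the forcing. That the sign of the potential energy decides stability even in the presence of viscosity is the classical energy principle; see Barston [Ba]. No result from any of these papers is used below.

### 1.3 What is new

The main contribution is the proof of Theorem 1 in Section 2. It performs the inversion in a four-dimensional space of classical solutions. Existence therefore follows from uniqueness, smoothness and the jump conditions hold by construction, and continuity in the parameters is continuity of matrix inversion. Both field directions are treated at once, and no determinant is computed.

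The remaining sections are not needed for Theorem 1.

- Section 3 evaluates the thresholds. The value of $B_c$ is due to [JJW], and the horizontal threshold agrees with the classical inviscid one. I have not seen the equation for $k_v$ elsewhere.
- Section 4 proves the continuity, limit and boundedness assertions of [W1, Theorem 2.3]. The explicit upper bound printed in that theorem is false in general. We give a counterexample and prove the optimal replacement.
- Section 5 proves the energy estimates of [W1, Theorem 2.4], essentially by Wang's argument. It is included so that all four theorems of [W1] are covered.

## 2. Proof of Theorem 1

For $\lambda\ge0$ define
$$
\begin{aligned}
a_\lambda(\psi,\phi)=\int\Big\{&m(\psi'\phi'+k^2\psi\phi)+p(\psi''\phi''+k^2\psi'\phi')\\
&+\lambda\mu\big(4k^2\psi'\phi'+(\psi''+k^2\psi)(\phi''+k^2\phi)\big)\Big\},
\end{aligned}
$$
with derivatives taken in each layer, and write $a_\lambda(\phi)=a_\lambda(\phi,\phi)$. For $\lambda>0$ this is an inner product on $H$. For fixed $0\neq\phi\in H$, the quadratic polynomial $\lambda\mapsto a_\lambda(\phi)$ is strictly increasing on $[0,\infty)$.

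**Step 1: integration by parts.** Fix $\lambda>0$ and let $W$ be the space of solutions of (1), with no conditions at $y=0$. In each layer $L$ has constant coefficients and leading coefficient $\lambda\mu+p>0$. So the elements of $W$ are smooth on each closed layer, and $\dim W=4$, with coordinates $\psi''(\pm1),\psi'''(\pm1)$.

In the integrand of $a_\lambda(\psi,\phi)$, the coefficient of $\phi''$ is $S\psi$. The coefficients of $\phi'$ and $\phi$ are
$$(m+pk^2+4\lambda\mu k^2)\psi'=(S\psi)'-N\psi,$$
$$k^2\big(m\psi+\lambda\mu(\psi''+k^2\psi)\big)=L\psi-(N\psi)'.$$
The integrand therefore equals $\phi\,L\psi+(\phi'\,S\psi-\phi\,N\psi)'$. Integrating over the two layers gives
$$a_\lambda(\psi,\phi)=[N\psi]\,\phi(0)-[S\psi]\,\phi'(0)\qquad(\psi\in W,\ \phi\in H). \tag{3}$$

**Step 2: a scalar equation.** Consider the linear map
$$T:W\to\mathbb R^4,\qquad T\psi=\big([\psi],[\psi'],[S\psi],[N\psi]\big).$$
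If $T\psi=0$, then $\psi\in H$, and (3) gives $a_\lambda(\psi)=0$, so $\psi=0$. Hence $T$ is invertible. Put
$$u=T^{-1}(0,0,0,1)\in H,\qquad R(\lambda,\xi)=Gk^2u(0).$$
For $\psi\in W$, conditions (2) say exactly that $\psi=Gk^2\psi(0)\,u$. Thus a growing mode with rate $\lambda$ exists if and only if
$$R(\lambda,\xi)=1, \tag{4}$$
and its profiles are then the nonzero multiples of $u$.

The function $R$ is continuous on $(0,\infty)\times\mathbb R^{d-1}$. Indeed, a solution with given data at a wall, together with its first three derivatives, is given by a matrix exponential that is continuous in $(\lambda,\xi)$. So the matrix of $T$, its inverse, and $u(0)$ are continuous.

If $k=0$, then $R=0$ and there is no growing mode. Assume now that $k>0$.

**Step 3: monotonicity.** By (3), $a_\lambda(u,\phi)=\phi(0)$ for all $\phi\in H$. In particular $u(0)=a_\lambda(u)>0$. Cauchy–Schwarz gives $\phi(0)^2\le u(0)\,a_\lambda(\phi)$, with equality for $\phi=u$. Hence
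$$R(\lambda,\xi)=\max_{0\ne\phi\in H}\frac{Gk^2\phi(0)^2}{a_\lambda(\phi)}. \tag{5}$$
The maximum is positive and attained, and each denominator is strictly increasing in $\lambda$. So $R$ is strictly decreasing in $\lambda$. Moreover $R\to0$ as $\lambda\to\infty$, because
$$a_\lambda(\phi)\ge\lambda^2\rho_+\int_0^1\phi'^2\ge\lambda^2\rho_+\phi(0)^2 .$$

It follows that (4) has at most one root. By the intermediate value theorem, it has one exactly when $R(\lambda,\xi)>1$ for some $\lambda>0$. Since $a_\lambda(\phi)\downarrow a_0(\phi)$ as $\lambda\downarrow0$, formula (5) shows that this happens exactly when
$$a_0(\phi)<Gk^2\phi(0)^2\quad\text{for some }\phi\in H. \tag{6}$$

**Step 4: the thresholds.** The inequality in (6) reads
$$B^2\int\phi''^2<k^2D(\phi)\quad\text{(vertical)},\qquad k^2B^2\int\phi^2<D(\phi)\quad\text{(horizontal, }d=2).$$
If $|B|\ge B_c$, then $D\le0$ and neither inequality can hold. Let $|B|<B_c$. By the definition of $k_v$, the first holds for some $\phi\in H$ exactly when $k>k_v$. By the definition of $k_h$ and the density of $H$ in $H_0^1$, the second holds for some $\phi\in H$ exactly when $k<k_h$.

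Steps 1–3 give uniqueness, smoothness and $\psi(0)\neq0$. Evenness follows from uniqueness, because (1)–(2) is unchanged under $\xi\mapsto-\xi$. ∎

## 3. The thresholds in closed form

Let $\tau(x)=(\tanh x)/x$. This is the mean of $\operatorname{sech}^2$ over $[0,x]$, so it decreases strictly from $1$ to $0$ on $(0,\infty)$.

**Theorem 2.** *We have $B_c^2=G/2$. For $0<|B|<B_c$, the critical frequencies are the unique positive solutions of*
$$1-\tau(k_v/2)=\frac{B^2}{B_c^2},\qquad \tau(k_h)=\frac{B^2}{B_c^2}.$$
*For a horizontal field with $d=2$ or $3$, a growing mode exists if and only if $B^2\xi_1^2<B_c^2\,k\tanh k$.*

In particular, when $d=3$, no horizontal field stabilizes the nonzero frequencies with $\xi_1=0$.

*Proof.* We repeat the Cauchy–Schwarz argument of Step 3. Suppose that $b$ is an inner product on $H$ or $H_0^1$, and that an element $w$ of that space satisfies $b(w,\phi)=c\,\phi(0)$ for all $\phi$, with $c>0$. Then
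$$\sup_{0\neq\phi\in H}\frac{\phi(0)^2}{b(\phi,\phi)}=\frac{w(0)}c. \tag{7}$$
For the first-order forms used below, the suprema over $H$ and $H_0^1$ agree by density.

For $k>0$, apply (7) to the following data.

| $b(\phi,\phi)$ | $w$ | $c$ | $w(0)/c$ |
|---|---|---|---|
| $\int\phi'^2$ | $1-\lvert y\rvert$ | $2$ | $1/2$ |
| $\int(\phi'^2+k^2\phi^2)$ | $\sinh\big(k(1-\lvert y\rvert)\big)$ | $2k\cosh k$ | $\tau(k)/2$ |
| $\int(\phi''^2+k^2\phi'^2)$ | $w_k$ | $2k^2$ | $\big(1-\tau(k/2)\big)/(2k^2)$ |

In the first two rows, integration by parts gives $b(w,\phi)=-[w']\phi(0)$. In the third row, $w_k$ is the even function with $w_k(1)=0$ and
$$w_k'(y)=\frac{\cosh\big(k(y-\frac12)\big)}{\cosh(k/2)}-1\qquad(0\le y\le1).$$
Since $w_k'(0)=w_k'(1)=0$, we have $w_k\in H$. Also $w_k(0)=1-\tau(k/2)$, $[w_k'']=0$, and $w_k'''-k^2w_k'=k^2\operatorname{sgn}y$. Therefore
$$\int(w_k''\phi''+k^2w_k'\phi')=-k^2\int(\operatorname{sgn}y)\,\phi'=2k^2\phi(0).$$

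The first row gives $B_c^2=G/2$. Steps 1–3 of Section 2 apply to both field directions in both dimensions. By the second and third rows, criterion (6) becomes
$$B^2\xi_1^2<B_c^2k^2\tau(k)\quad\text{(horizontal)},\qquad B^2<B_c^2\big(1-\tau(k/2)\big)\quad\text{(vertical)}.$$
Comparison with Theorem 1 identifies $k_h$ and $k_v$. ∎

**Remark (inviscid fluids).** For a vertical field the proofs hold unchanged when $\mu=0$, since $\lambda\mu+p$ is still positive. For a horizontal field with $\mu=0$, the equation is $\psi''=k^2\psi$, and the conditions $\psi'(\pm1)=[\psi']=0$ are dropped. Then $\psi$ is a multiple of $\sinh\big(k(1-|y|)\big)$, and the condition on $[N\psi]$ is the classical relation
$$(\rho_++\rho_-)\lambda^2=Gk\tanh k-2B^2\xi_1^2 .$$
The thresholds are therefore the same as in the viscous case.

## 4. The growth rate

Let $\Lambda(\xi)$ be the rate of the growing mode at frequency $\xi$, and put $\Lambda(\xi)=0$ if there is none.

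**Theorem 3.** *Let $0<|B|<B_c$.*

1. *The function $\Lambda$ is continuous on $\mathbb R^{d-1}$. For a vertical field, $\Lambda\to0$ as $k\to k_v$. For a horizontal field with $d=2$, $\Lambda$ is bounded and tends to $0$ as $k\to0$ and as $k\to k_h$.*
2. *For a vertical field, the supremum of $\Lambda(\xi)$ over all $\xi$ and all $\mu_\pm>0$ is the unique positive root $\lambda_*$ of*
$$F(s):=s|B|\sum_\pm\sqrt{\rho_\pm}\,\coth\frac{s\sqrt{\rho_\pm}}{|B|}=G .$$
*In particular,*
$$\Lambda(\xi)\le\lambda_*<\frac{G}{|B|(\sqrt{\rho_+}+\sqrt{\rho_-})}. \tag{8}$$

The right side of (8) is the classical short-wave growth rate for two inviscid half-spaces [C, Chapter X].

*Proof.* (1) By Section 2, for every $s>0$,
$$\{\xi:\Lambda(\xi)>s\}=\{\xi:R(s,\xi)>1\},\qquad \{\xi:\Lambda(\xi)<s\}=\{\xi:R(s,\xi)<1\}. \tag{9}$$
These sets are open and $\Lambda\ge0$, so $\Lambda$ is continuous. The limits follow because $\Lambda$ vanishes at the stated frequencies. For a horizontal field with $d=2$, $\Lambda$ has compact support and so is bounded.

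(2) For $s>0$ put $b_s(\phi)=\int(B^2\phi'^2+s^2\rho\phi^2)$ and $\kappa_\pm=s\sqrt{\rho_\pm}/|B|$. Apply (7) with
$$w=\frac{\sinh\big(\kappa_\pm(1-|y|)\big)}{\sinh\kappa_\pm}\quad(\pm y\ge0),\qquad c=-B^2[w']=F(s).$$
This gives $\sup_{0\ne\phi\in H}\phi(0)^2/b_s(\phi)=1/F(s)$. The function $F(s)=B^2\sum_\pm1/\tau(\kappa_\pm)$ increases strictly from $2B^2<G$ to $\infty$, so $\lambda_*$ is well defined.

For $k>0$,
$$\frac{a_s(\phi)}{k^2}=b_s(\phi)+\frac1{k^2}\int(B^2\phi''^2+s^2\rho\phi'^2)+\frac s{k^2}\int\mu\big(4k^2\phi'^2+(\phi''+k^2\phi)^2\big).$$
The last two terms are nonnegative. For fixed $\phi$ they become arbitrarily small if we first take $k$ large and then $\mu_\pm$ small. By (5),
$$\sup_{\xi,\mu_\pm}R(s,\xi)=\frac G{F(s)}.$$
By (9), $\sup_{\xi,\mu_\pm}\Lambda>s$ exactly when $F(s)<G$, that is, when $s<\lambda_*$. The supremum is therefore $\lambda_*$. Finally, (8) follows from $\coth>1$. ∎

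**A correction.** Formula (2.7) of the arXiv version of [W1] asserts that
$$\Lambda(\xi)\le\frac{2\sqrt G}{|B|\rho_+^{1/4}}. \tag{10}$$
This cannot hold for all parameters. For $t>0$, the substitution
$$(\lambda,\mu,B,g)\mapsto(t\lambda,t\mu,tB,t^2g)$$
multiplies $L$, $S$, $N$ and $G$ by $t^2$, so it maps growing modes to growing modes. It multiplies the left side of (10) by $t$ and leaves the right side fixed.

For a concrete example, take $\rho_+=4$, $\rho_-=1$, $B=1$ and $g=12$. Then $F(9)<28<36=G$. So $\Lambda(\xi)>9$ for suitable $\xi$ and $\mu_\pm>0$, whereas the right side of (10) is $6\sqrt2<9$.

By Theorem 3, every valid upper bound independent of $\xi$ and $\mu_\pm$ follows from $\Lambda\le\lambda_*$. For example, (8) implies (10) when $G\le4\sqrt{\rho_+}$.

## 5. Energy estimates above the threshold

Write $\mathbb Dv=\nabla v+\nabla v^T$. The linearized system of [W1], for the displacement $\eta$, velocity $v$ and pressure $\pi$, is
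$$\partial_t\eta=v,\qquad \rho\,\partial_tv+\nabla\pi-\mu\Delta v=(\bar B\cdot\nabla)^2\eta,\qquad \operatorname{div}v=0$$
in each layer. On the walls $v=0$, and on the interface
$$[v]=0,\qquad[\pi I-\mu\mathbb Dv]e_d=G\eta_de_d+\bar B_d[\bar B\cdot\nabla\eta].$$
As in [W1], $\eta$ is continuous across the interface and the estimates are a priori. Thus we take $\eta(t),v(t)\in H^1(\Omega)$, with enough regularity in each layer to differentiate in time and integrate by parts.

Let $\|\cdot\|$ be the norm of $L^2(\Omega)$, and set
$$
|f|_*^2=\begin{cases}\|f\|^2+\|\partial_df\|^2&\text{(vertical field, }d=2,3),\\ \|\partial_1f_1\|^2+\|f_2\|_{H^1}^2&\text{(horizontal field, }d=2).\end{cases}
$$

**Theorem 4.** *In either case, if $|B|>B_c$, then*
$$\|v(t)\|^2+|\eta(t)|_*^2+\int_0^t\|v(s)\|_{H^1}^2\,ds\le C\big(\|v(0)\|^2+|\eta(0)|_*^2\big),$$
*where $C$ depends only on the physical parameters. The same estimate holds with $(\eta,v)$ replaced by $(v,\partial_tv)$.*

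These are estimates (2.10)–(2.13) of [W1]. The additional conditions imposed there on $\eta(0)$ are not needed.

*Proof.* Put
$$P(f)=\|\bar B\cdot\nabla f\|^2-G\int_{\{y=0\}}f_d^2 .$$
Multiplying the momentum equation by $v$ and integrating by parts in each layer gives
$$\frac d{dt}\Big(\int_\Omega\rho|v|^2+P(\eta)\Big)+\int_\Omega\mu|\mathbb Dv|^2=0. \tag{11}$$

Let $V$ be the space of divergence-free fields in $H_0^1(\Omega)$. For $f\in V$, integration by parts gives $\|\mathbb Df\|^2=2\|\nabla f\|^2$. By Poincaré's inequality, the last term in (11) therefore controls $\|v\|_{H^1}^2$.

For $f\in V$ we also have $B^2\|\partial_df_d\|^2\le\|\bar B\cdot\nabla f\|^2$. In the horizontal case this uses $\partial_2f_2=-\partial_1f_1$. Apply the definition of $B_c$ on each vertical segment, and then Poincaré's inequality in $y$. For some $c>0$ this gives
$$P(f)\ge\Big(1-\frac{B_c^2}{B^2}\Big)\|\bar B\cdot\nabla f\|^2\ge c\,|f|_*^2\qquad(f\in V).$$

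By the one-dimensional trace inequality, the bilinear form of $P$ is bounded with respect to $|\cdot|_*$ on all of $H^1(\Omega)$. Since $\eta(t)-\eta(0)=\int_0^tv\,ds$ lies in $V$, Young's inequality yields
$$P(\eta(t))\ge\frac c2\,|\eta(t)-\eta(0)|_*^2-C|\eta(0)|_*^2 .$$
Integrating (11) in time now proves the first estimate. The second follows because $(v,\partial_tv,\partial_t\pi)$ solves the same system. ∎

## References

[Ba] E. M. Barston, *An energy principle for dissipative fluids*, J. Fluid Mech. 42 (1970).

[C] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability*, Clarendon Press, Oxford, 1961.

[GT] Y. Guo and I. Tice, *Linear Rayleigh–Taylor instability for viscous, compressible fluids*, SIAM J. Math. Anal. 42 (2010); arXiv:0911.4703.

[JJW] F. Jiang, S. Jiang and Y. Wang, *On the Rayleigh–Taylor instability for the incompressible viscous magnetohydrodynamic equations*, Comm. Partial Differential Equations 39 (2014); arXiv:1204.6402.

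[LN] O. Lafitte and T.-T. Nguyễn, *Spectral analysis of the incompressible viscous Rayleigh–Taylor system in $\mathbf R^3$*, arXiv:2011.14319.

[PS] J. Prüss and G. Simonett, *On the Rayleigh–Taylor instability for the two-phase Navier–Stokes equations*, Indiana Univ. Math. J. 59 (2010); arXiv:0908.3334.

[W1] Y. Wang, *Critical magnetic number in the MHD Rayleigh–Taylor instability*, arXiv:1009.5422. Theorem and equation numbers refer to the arXiv version.

[W2] Y. Wang, *Sharp nonlinear stability criterion of viscous non-resistive MHD internal waves in 3D*, Arch. Ration. Mech. Anal. 231 (2019); arXiv:1602.02554.

[Wi] M. Wilke, *Rayleigh–Taylor instability for the two-phase Navier–Stokes equations with surface tension in cylindrical domains*, arXiv:1703.05214.
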